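\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{result}{Result}
\begin{document}
\begin{center}
\large{\bf Causality Of Higher Dimensional Cosmologies With A Decay Law For The
$\Lambda$ Term: Sharp Bounds For Some Observable Quantities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\begin{abstract}
Decay laws $\Lambda=F(H,\dot H)$, among them $\Lambda=\beta\ddot a/a$, are studied in a
flat $(n+2)$-dimensional universe filled with a fluid $p=\gamma\rho$. Each law has
infinitely many covariant extensions to inhomogeneous space time. We prove that if any
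local extension without extra fields, of any finite derivative order, has causal linear
perturbations, then
$$-(n+1)Hp\le\dot\Lambda\le(n+1)H(\rho-p)\qquad(8\pi G=1).$$
Both limits are attained. It follows that a vacuum obeying such a law cannot decay causally
into dust, and that no accelerating model with $\Lambda=\beta\ddot a/a$ is causal. For the
latter law we solve the perturbation equation of every two-derivative extension, find the
exact conditions for well-posedness and for stability, and give an action with well-posed
perturbations. Sharp two-sided bounds on the distances, the look back time and the
transition redshift are obtained for all causal laws.
\end{abstract}
\smallskip
\noindent PACS: 98.80.-k, 98.80.Jk, 04.50.-h\\
\noindent Key words: cosmology, higher dimensions, decaying vacuum, causality,
cosmological tests

\section{Introduction}
Extra dimensions arise in many attempts to join gravity to the other interactions, and
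Chodos and Detweiler \cite{CD} showed how cosmic evolution could hide them. The
Robertson-Walker (RW) metric with $n+1$ space dimensions is the simplest setting in which
to ask whether a cosmological statement depends on the dimension. Everything below holds
for all $n\ge2$, and $n=2$ is the four dimensional universe.

The supernova measurements of Riess {\it et al.} \cite{Riess} and Perlmutter {\it et al.}
\cite{Perl} call for a positive cosmological term, but one far smaller than field theory
suggests. A long-standing response is to let $\Lambda$ decay as the universe expands
(Overduin and Cooperstock \cite{OC}). The law $\Lambda=\beta\ddot a/a$ goes back to
Al-Rawaf and Taha \cite{AT} and was developed by Arbab \cite{Arbab}. Pradhan, Khadekar and
Srivastava \cite{PKS} solved it for a stiff fluid in $n+2$ dimensions and computed the
classical distance tests. They judged the accelerating solution consistent with the data
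and noted the lack of a Lagrangian. The dust case followed in \cite{KPM}. Ray,
Mukhopadhyay and Meng \cite{RMM} found the laws $\Lambda\propto\ddot a/a$, $H^2$ and $\rho$
to be equivalent in a flat RW universe. Basilakos, Polarski and Sol\`a \cite{BPS} treated
the general combination of $H^2$, $\dot H$ and a constant, and showed that the constant is
needed for a transition from deceleration to acceleration. Such running vacuum models
remain in active use \cite{Sola}.

Wands, De-Santiago and Wang \cite{WDW} stressed that a law of this kind must be extended to
a covariant one before it can be perturbed, and that the extension is not unique. The
simplest extension is a barotropic fluid, which is well known to be unstable when its
adiabatic sound speed is imaginary. Others have non-adiabatic pressure and can avoid this
instability. Examples are those of Fabris, Shapiro and Sol\`a \cite{FSS} and Zimdahl
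{\it et al.} \cite{Zim}, who replace $H$ by the expansion of the fluid. Each of these
studies fixes the extension in advance. The recent obstructions of Beltr\'an Jim\'enez
{\it et al.} \cite{BJ} and Tasinato \cite{Tas} also concern particular classes, a leading
order action and a pointwise constitutive relation. Closest to our argument is the work of
Gavassino, Disconzi and Noronha \cite{GDN} and Hoult and Kovtun \cite{HK} on homogeneous
media in Minkowski space, where causality leaves no room for dispersion unless new modes are
added. We borrow this idea. In cosmology it does not settle the question, because the
coefficients depend on time and because curvature terms enter at the same order in
gradients as the sound speed.

In this paper we treat all local extensions of all laws $\Lambda=F(H,\dot H)$ at once. We
show that a causal extension must have the adiabatic sound speed, which bounds the rate of
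vacuum decay (Result 1). We then extend the solution of \cite{PKS} to inhomogeneous
perturbations and classify their stability (Result 2). Finally we replace its distance
formulae by optimal bounds valid for every causal law (Result 3). To our knowledge these
results are new also for $n=2$.

\section{The Metric and Field Equations}
We put $N=n+1$ and $8\pi G=1$. The background metric is
\be\label{rw}
ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2,\qquad \mathbf{x}\in\mathbb{R}^N .
\ee
The matter is a single perfect fluid with velocity $u^i$ and pressure $p=\gamma\rho$,
$0\le\gamma\le1$. With $h_{ij}=g_{ij}+u_iu_j$, the Einstein equations are
\be\label{ein}
G_{ij}=\eps\,u_iu_j+P\,h_{ij},\qquad \eps=\rho+\Lambda,\qquad P=p-\Lambda .
\ee
We may therefore regard $\eps=G_{ij}u^iu^j$ and $P=G_{ij}h^{ij}/N$ as geometric scalars,
and recover the two components from
\be\label{split}
\rho=\frac{\eps+P}{1+\gamma},\qquad \Lambda=\frac{\gamma\eps-P}{1+\gamma}.
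\ee
For the metric (\ref{rw}), with $H=\dot a/a$,
\be\label{fried}
\eps=\tfrac12 nNH^2,\qquad \eps+P=-n\dot H,\qquad \dot\eps=-NH(\eps+P).
\ee
Equations (\ref{split}) and (\ref{fried}) give the squared adiabatic sound speed
\be\label{c2}
c^2\equiv\frac{\dot P}{\dot\eps}=\gamma+\frac{\dot\Lambda}{NH\rho}.
\ee

The system is closed by a decay law $\Lambda=F(H,\dot H)$ with $F$ smooth. Throughout we
assume that the background satisfies
\be\label{hyp}
H>0,\qquad\rho>0,\qquad(1+\gamma)\,\partial F/\partial\dot H\ne n .
\ee
The last condition says that the field equations can be solved for $\dot H$.

By an {\it extension} of the law we mean an equation $\Lambda=\cF[g,u]$ with two
properties.
\begin{enumerate}
\item[(i)] $\cF$ is a scalar built from $g_{ij}$, $u^i$, the curvature and finitely many of
their covariant derivatives, and is smooth near the background.
\item[(ii)] $\cF=F(H,\dot H)$ on every nearby metric of the form (\ref{rw}) with $u^i$
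comoving.
\end{enumerate}
By (\ref{split}) this allows dependence on $\rho$ and its derivatives. It also allows any
number of dimensionful constants. One extension is
$$F_0(\eps,P)=F\Big(\sqrt{2\eps/(nN)},\,-(\eps+P)/n\Big).$$
Every other is $\cF=F_0+S$, where $S$ vanishes on flat RW metrics. The closure equation
becomes
\be\label{closure}
\cG(\eps,P)\equiv\frac{\gamma\eps-P}{1+\gamma}-F_0(\eps,P)=S,
\ee
and $\cG_P=\partial\cG/\partial P\neq0$ by (\ref{hyp}). Since $\cG=0$ along the background,
the linearized form of (\ref{closure}) is
\be\label{linclosure}
\delta P-c^2\,\delta\eps=\delta S/\cG_P .
\ee

\section{Solution of the Field Equations}
We first record the background for $\Lambda=\beta\ddot a/a$. Here
$F_0=-\beta[(n-1)\eps+NP]/(nN)$, so $\cG=0$ gives $P=w\eps$ with $w$ constant. Thus
$c^2=w$ and $a\propto t^{1/(1+q)}$, where
\be\label{q}
q=\frac{n\,(n-1+N\gamma)}{2\,[\,n-(1+\gamma)\beta\,]},\qquad w=\frac{2q-n+1}{N}.
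\ee
For $\gamma=1$ this is the solution of \cite{PKS}. It accelerates with $\rho>0$, that is
$-1<q<0$, exactly when $\beta>nN/2$. In that case $w<0$.

Now take any law and any extension. Vector and tensor perturbations do not contribute to
the scalar $\delta S$, so they behave as for an ordinary perfect fluid. For scalar
perturbations we use the gauge in which $u^i$ is normal to the time slices and
$$ds^2=-(1+2A)\,dt^2+2\,\nabla B\cdot d\mathbf{x}\,dt+a^2(1+2\zeta)\,d\mathbf{x}^2 .$$
Let $\Delta$ be the flat Laplacian and $\Phi=-(\zeta+HB)$ the Bardeen potential. The
momentum constraint, the energy constraint, the trace-free spatial equation and the Euler
equation are the standard ones \cite{KS}:
\be\label{lin}
A=\frac{\dot\zeta}{H},\qquad \delta\eps=\frac{n\,\Delta\Phi}{a^2},\qquad
A+\dot B=(n-1)\Phi,\qquad \delta P=n\dot HA .
\ee
The first and third give $\dot\Phi=-(n-1)H\Phi-\dot HB$. Hence every variable is determined
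by $\Phi$:
\be\label{vars}
B=-\frac{\dot\Phi+(n-1)H\Phi}{\dot H},\qquad \zeta=\cZ\Phi,\qquad \delta P=n\,\cD\Phi,
\ee
where
\be\label{ops}
\cZ=\frac{H}{\dot H}\big[\partial_t+(n-1)H\big]-1,\qquad
\cD=\frac{\dot H}{H}\,\partial_t\circ\cZ .
\ee
Conversely, (\ref{vars}) with $A=\dot\zeta/H$ solves the first and third of (\ref{lin}) for
any $\Phi$, so only (\ref{linclosure}) remains to be imposed. The operator $\cD$ is of
second order with leading coefficient one. Both $\cZ$ and $\cD$ annihilate
\be\label{star}
\Phi_*=Ha^{1-n}.
\ee

It remains to find $\delta S$. By locality and Euclidean invariance,
$$\delta S=L_AA+L_\zeta\zeta+L_BB,$$
where the $L$'s are polynomials in $\partial_t$ and $\Delta$ with time dependent
coefficients. Perturbations $A(t)$ and $\zeta(t)$ lead to another flat RW metric, on which
$S=0$. So $L_A$ and $L_\zeta$ are divisible by $\Delta$. A perturbation $B(t)$ does not
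change the metric at all. The perturbation $B=\frac12b(t)|\mathbf{x}|^2$ is the first order
part of
$$ds^2=-dt^2+a^2\big(d\mathbf{x}+a^{-2}b\,\mathbf{x}\,dt\big)^2 ,$$
which is again flat RW, with comoving coordinates $\mathbf{x}\exp\int a^{-2}b\,dt$. As $b$ is
arbitrary, $L_B$ is divisible by $\Delta^2$. (This use of large coordinate transformations
is in the spirit of Weinberg \cite{Wein}.)

Put $s=k^2$ for a mode of wave number $k$. Equations (\ref{linclosure})--(\ref{vars}) now
give the master equation
\be\label{master}
\Big(\cD+\frac{c^2s}{a^2}-s\,L\,\cZ-s^2M\Big)\Phi=0 .
\ee
Here $L$ and $M$ are differential operators in $t$ with smooth coefficients, $L$ is
independent of $s$, and $M$ is polynomial in $s$. All the freedom in the extension lies in
$L$ and $M$.

\section{Causality Test}
Write (\ref{master}) as $\sum_lC_l(t,s)\,\partial_t^l\Phi=0$, with $C_l$ polynomial in $s$.
At $s=0$ it reduces to $\cD\Phi=0$, so
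\be\label{s0}
C_2(t,0)=1,\qquad C_l(t,0)=0\quad(l>2).
\ee
Let $m(t)\ge2$ be the largest $l$ for which $C_l(t,\cdot)$ is not the zero polynomial. This
integer is bounded and lower semicontinuous, so it is constant on each of a family of open
intervals whose union is dense. We work on one such interval.

We call the extension {\it causal} if, for each initial time $t_0$ in each of these
intervals, every set of $m$ smooth compactly supported Cauchy data for $\Phi$ gives a smooth
solution on some $[t_0,t_1]$, supported in the causal future of the data. By (\ref{vars})
such data leave the universe unperturbed outside a bounded region. The definition thus asks
only that a local disturbance should not outrun light.

We take wave vectors $(k,0,\dots,0)$ with $k$ complex and use two classical facts. The
Fourier transform of a smooth compactly supported function is entire in $k$, of order at
most one, and bounded for real $k$ (Paley-Wiener). An entire quotient of two entire
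functions of order at most one has order at most one (Hadamard factorization). Suppose now
that the extension is causal.

\medskip\noindent{\it Step 1: the equation is of second order in time.}
Fix $l<m$. Choose data with $\partial_t^l\Phi(t_0)=\varphi$ and all the other data zero. At
$t=t_0$ the equation reads
$$C_m(t_0,k^2)\,\partial_t^m\hat\Phi(t_0,k)=-C_l(t_0,k^2)\,\hat\varphi(k),$$
and $\partial_t^m\hat\Phi$ is entire. We can choose $\varphi$ so that $\hat\varphi$ is
nonzero at any given complex $k$. Hence the rational function $C_l/C_m$ of $s$ has no poles
and is a polynomial. If $m>2$, then (\ref{s0}) would give $C_2/C_m$ a pole at $s=0$. So
$m=2$, and the operator in (\ref{master}) is
\be\label{monic}
C_2(t,s)\big[\partial_t^2+X(t,s)\,\partial_t+Y(t,s)\big]
\ee
with $X$ and $Y$ polynomials in $s$ of bounded degree. Their coefficients are smooth in $t$
because $C_2(t,0)=1$.

\medskip\noindent{\it Step 2: $X$ is independent of $s$, and $Y$ has degree at most one.}
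Let $v_1(t,k)$ and $v_2(t,k)$ solve $\ddot v+X\dot v+Yv=0$ with initial data $(1,0)$ and
$(0,1)$. They are entire in $k$. The data $(\varphi,0)$ and $(0,\varphi)$ give solutions with
transforms $\hat\varphi v_1$ and $\hat\varphi v_2$. Taking $\hat\varphi\not\equiv0$, we see
that $v_1$, $v_2$ and their time derivatives have order at most one in $k$. So does their
Wronskian
$$\exp\Big(-\int_{t_0}^tX(t',k^2)\,dt'\Big).$$
The exponent is an even polynomial in $k$ of degree at most one, hence a constant. Since
$t_0$ and $t$ can be varied, $X$ does not depend on $s$.

The substitution $\psi=v\exp(\frac12\int_{t_0}^t X\,dt')$ gives $\ddot\psi+\tilde Y\psi=0$,
where $\tilde Y-Y$ does not depend on $s$. Let $Y$ have degree $d\ge1$, and choose $t_0$ and
$t_1$ so that its leading coefficient $Y_d(t)$ has no zero on $[t_0,t_1]$. Take $k$ large on
a ray where $Y_dk^{2d}<0$. Then $2\,{\rm Re}\,\tilde Y\le-\delta^2|k|^{2d}$ for some
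$\delta>0$, and
$$\partial_t^2|\psi|^2=2|\dot\psi|^2-2\,({\rm Re}\,\tilde Y)\,|\psi|^2
\ge\delta^2|k|^{2d}|\psi|^2 .$$
The solution with $\psi(t_0)=1$ and $\dot\psi(t_0)=0$ therefore obeys
\be\label{cosh}
|\psi(t_1,k)|^2\ge\cosh\big[\delta\,|k|^d(t_1-t_0)\big].
\ee
It has order at most one in $k$, so $d\le1$.

\medskip\noindent{\it Step 3: the speed is the adiabatic one.}
By Step 2 the bracket in (\ref{monic}) is $\cD+Y_1(t)s$. We thus have the operator identity
$$\cD+\frac{c^2s}{a^2}-s\,L\,\cZ-s^2M=C_2(t,s)\big[\cD+Y_1(t)\,s\big].$$
Apply it to the function (\ref{star}). The unknown operator $L$ drops out because
$\cZ\Phi_*=0$, and the terms linear in $s$ give $Y_1=c^2/a^2$. Localized perturbations
therefore obey
\be\label{wave}
\cD\Phi=\frac{c^2}{a^2}\,\Delta\Phi .
\ee

\medskip\noindent{\it Step 4: $0\le c^2\le1$.}
If $c^2(t_0)<0$, then (\ref{cosh}) holds with $d=1$ for real $k$. But $\hat\varphi\psi$ is
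bounded for real $k$, so $\hat\varphi$ decays exponentially there. Its inverse transform in
$k$ is then both analytic and compactly supported, hence zero, which contradicts
$\hat\varphi\not\equiv0$. If $c^2(t_0)>1$, then (\ref{wave}) is a wave equation whose fronts
travel faster than light. So $0\le c^2\le1$ on a dense set of times, and by continuity at all
times.

\medskip
Conversely, the extension $S=0$ gives exactly (\ref{wave}), which is causal if $0<c^2\le1$
or $c^2\equiv0$. Using (\ref{c2}), we have proved the following.

\begin{result}
Let a law $\Lambda=F(H,\dot H)$ have a background satisfying (\ref{hyp}). In every causal
extension, of any finite order, the localized linear perturbations are those of a barotropic
fluid, Eq.~(\ref{wave}), and the background obeys
\be\label{bound}
-(n+1)\,Hp\;\le\;\dot\Lambda\;\le\;(n+1)\,H(\rho-p).
\ee
Conversely, a causal extension exists if the first inequality is strict, or is an equality at
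all times, and the second holds.
\end{result}

For $\Lambda=\beta\ddot a/a$ the condition is $0\le w\le1$, or $(n-1)/2\le q\le n$. By
(\ref{q}), this law has a causal extension if and only if
\be\label{window}
-\frac{n(n+1)\gamma}{(n-1)(1+\gamma)}\le\beta\le\frac{(n+1)(1-\gamma)}{2(1+\gamma)} .
\ee
For the stiff fluid of \cite{PKS} the range is $-n(n+1)/(2n-2)\le\beta\le0$. No accelerating
model lies in the range (\ref{window}), for any $n$ or $\gamma$.

For dust, (\ref{bound}) gives $\dot\Lambda\ge0$, so energy can never pass from the vacuum to
the matter. This excludes a causal extension of the dust model with $\Lambda\propto H$ of
\cite{Zim}. The running vacuum of \cite{BPS}, with dust alone, has $\rho\propto a^{-3\xi_m}$
and $c^2=\xi_m-1$. It has a causal extension exactly when $1\le\xi_m\le2$.

\section{Stability Test}
An acausal equation may still be well posed and stable, as the heat equation is. We decide
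when this happens for $\Lambda=\beta\ddot a/a$ and the extensions which, like the law itself,
are polynomial with constant coefficients and have exactly two derivatives in each term.

Let a dot now denote $u^i\nabla_i$, and put
$$\Theta=\nabla_iu^i,\qquad \cA=\nabla_i\dot u^i,\qquad \cR=2\eps-\frac nN\Theta^2 .$$
Let $\cQ$ stand for terms quadratic in the shear, vorticity and acceleration, which do not
affect linear perturbations. The two-derivative scalars are spanned by $R$, $R_{ij}u^iu^j$,
$\dot\Theta$, $\Theta^2$, $\cA$ and $\cQ$. We eliminate $\dot\Theta$ by the Raychaudhuri
equation
\be\label{ray}
\dot\Theta+\frac{\Theta^2}{N}=-\frac{(n-1)\eps+NP}{n}+\cA+\cQ .
\ee
This leaves $\eps$, $P$, $\cA$, $\cR$ and $\cQ$, of which the last three vanish on flat RW
metrics. So the general closure equation has two constants $\mu$ and $\chi$ that matter at
linear order:
\be\label{family}
P=w\eps-n(1+q)\,\mu\,\cA+\tfrac12(1+q)\,\chi\,\cR+\cQ .
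\ee

To first order $\cA=\Delta A/a^2$, and $\cR=-2n\Delta\zeta/a^2$ is the curvature of the time
slices. Put $r=n+q$ and $y=k^2/(aH)^2\propto a^{2q}$, and let a prime denote $d/d\ln a$.
Equation (\ref{ops}) gives
$$\zeta=-\frac{\Phi'+r\Phi}{1+q},\qquad A=\zeta',\qquad \cD\Phi=H^2(\Phi''+r\Phi').$$
Hence (\ref{family}) becomes
\be\label{mode}
(1+\mu y)(\Phi''+r\Phi')+\chi y\,(\Phi'+r\Phi)+wy\,\Phi=0 .
\ee
For $\mu\ne0$ let $\sigma_\pm$ be the roots of $(\mu\sigma+\chi)(\sigma+r)+w=0$. With
$\theta=y\,d/dy$, Eq.~(\ref{mode}) reads
$$\Big[\theta\Big(\theta+\frac r{2q}\Big)
+\mu y\Big(\theta-\frac{\sigma_+}{2q}\Big)\Big(\theta-\frac{\sigma_-}{2q}\Big)\Big]\Phi=0 .$$
This is the hypergeometric equation, with solutions
\be\label{hyper}
\begin{split}
\Phi_1&={}_2F_1\Big(-\frac{\sigma_+}{2q},-\frac{\sigma_-}{2q};1+\frac r{2q};-\mu y\Big),\\
\Phi_2&=y^{-r/2q}\,{}_2F_1\Big(-\frac{\sigma_++r}{2q},-\frac{\sigma_-+r}{2q};
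1-\frac r{2q};-\mu y\Big).
\end{split}
\ee
The usual logarithmic solution is needed when $r/2q$ is an integer, and $\mu=0$ gives the
confluent (Kummer or Bessel) limits. The density contrast is $\delta\eps/\eps=-2y\Phi/N$.

We now assume acceleration, so that $w<0$ and $y$ decreases to zero. We call the problem
{\it well posed} if, from any initial time, Schwartz data give a solution in
$C^2([t_0,t_1];L^2)$ bounded by a Sobolev norm of the data. We call it {\it uniformly stable}
if in addition $|\Phi|+|\Phi'|$ stays below a fixed multiple of its initial value, for all $k$
and all $t\ge t_0$.

If $\mu<0$, the factor $1+\mu y$ has a simple zero on a sphere of wave vectors at $t_0$. For
data with $\chi(\Phi'+r\Phi)+w\Phi\ne0$ on that sphere, $\Phi''(t_0)$ is not square
integrable. The problem is ill posed.

If $\mu\ge0$, put $U=\Phi+\Phi'/r$, $\kappa=y/(1+\mu y)$ and $\chi_*=|w|/r$. Then
(\ref{mode}) is
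\be\label{coop}
\Phi'=r\,(U-\Phi),\qquad U'=\kappa\,(\chi_*\Phi-\chi U).
\ee
The off-diagonal coefficients are positive, so this system obeys the comparison principle.
Let $\tau=\ln[a/a(t_0)]$.

For upper bounds, note that $\mu>0$ makes $\kappa\le1/\mu$, so the problem is well posed. If
$\chi>0$, the pair $(\Phi,U)=e^{\sigma\tau}(1,\chi_*/\chi)$ is a supersolution for every $k$
when $\sigma=\max\{0,\,r(\chi_*/\chi-1)\}$. This proves well-posedness for $\mu=0$, $\chi>0$,
and uniform stability for $\chi\ge\chi_*$.

For lower bounds, the pair $e^{\sigma\tau}(1,1+\sigma/r)$ with $\sigma>0$ is a subsolution as
long as
\be\label{sub}
\sigma\,(1+\sigma/r)\le\kappa\,\big[\chi_*-\chi\,(1+\sigma/r)\big].
\ee
If $\mu=0$ and $\chi\le0$, this holds on a fixed time interval with $\sigma$ proportional to
$k$ for large $k$. The growth is then exponential in $k$, and the problem is ill posed. If
$\chi<\chi_*$, it holds with a small fixed $\sigma$ while $y\ge1$, since there
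$\kappa\ge1/(1+\mu)$. A mode is then amplified by at least $y(t_0)^{\sigma/2|q|}$ before it
leaves the Hubble radius, and this is unbounded in $k$. We have proved the following.

\begin{result}
For $\Lambda=\beta\ddot a/a$, the scalar perturbations of every two-derivative extension are
given by (\ref{hyper}) or its limits. In the accelerating case $\beta>n(n+1)/2$ they are well
posed if and only if $\mu>0$, or $\mu=0$ and $\chi>0$. They are uniformly stable if and only
if $\mu\ge0$ and $\chi\ge|w|/(n+q)$.
\end{result}

Three natural forms of the accelerating model have the same background \cite{RMM}, but
behave quite differently.
\begin{enumerate}
\item[(a)] The literal form is $\Lambda=\beta(\dot\Theta/N+\Theta^2/N^2)$. By (\ref{ray}),
$S=\beta\cA/N+\cQ$, and (\ref{q}) gives $\cG_P=-(nN-2\beta)/[2n(1+q)]$. Hence
$$\mu=\frac{2\beta}{N(nN-2\beta)}<0,\qquad\chi=0 .$$
Every short mode reaches $y=N(1-nN/2\beta)$ at a finite time $t_k$. This is a regular
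singular point of (\ref{mode}) with exponents $0$ and $1$. Apart from the multiples of one
solution, $\Phi(t_k)\neq0$, and then $\delta P$ and $\delta\Lambda$ diverge as $(t_k-t)^{-1}$.
\item[(b)] The form $\Lambda=-\beta R_{ij}u^iu^j/N$ is equivalent to $\Lambda\propto\rho$. It
has $\mu=\chi=0$ and is ill posed.
\item[(c)] The form $\Lambda=-\beta q\,\Theta^2/N^2$ gives $P=w\eps+\frac12(\gamma-w)\cR$. So
$\mu=0$ and $\chi=(\gamma-w)/(1+q)>\chi_*$. It is uniformly stable, although acausal by
Result 1.
\end{enumerate}

\section{Lagrangian Approach}
Some well-posed members of the family (\ref{family}) come from an action. We describe the
fluid by $N$ comoving labels $\phi^I$. Let $J^i=Ju^i$ be the conserved current for which
$\sqrt{-g}\,J^i$ is dual to $d\phi^1\wedge\dots\wedge d\phi^N$, so that $\Theta=-\dot J/J$.
With $w$ given by (\ref{q}), take
\be\label{action}
I=\int d^{\,n+2}x\,\sqrt{-g}\,\Big(\tfrac12R-J^{1+w}+\tfrac12\lambda\Theta^2\Big).
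\ee
For $\lambda=0$ this is the usual barotropic action. Higher derivative corrections of this
type are familiar in the effective theory of fluids \cite{Bal}.

Vary the metric at fixed labels, and put $\eta=\frac12u^iu^j\delta g_{ij}$ and
$\vartheta=\frac12h^{ij}\delta g_{ij}$. Then
$$\delta u^i=\eta u^i,\qquad\delta\ln J=-\vartheta,\qquad
\delta\ln\sqrt{-g}=\vartheta-\eta,\qquad\delta\Theta=\eta\Theta+\dot\vartheta .$$
After an integration by parts, the matter action varies by
$\int\sqrt{-g}\,(\eps\eta+P\vartheta)$, where
$$\eps=J^{1+w}+\tfrac12\lambda\Theta^2,\qquad
P=wJ^{1+w}-\lambda\big(\dot\Theta+\tfrac12\Theta^2\big).$$
So the field equations have exactly the form (\ref{ein}), with $\rho$ and $\Lambda$ defined
by (\ref{split}). The equations for the labels follow from the Bianchi identity. Eliminating
$J$ gives $P=w\eps-\lambda[\dot\Theta+\frac12(1+w)\Theta^2]$, and by (\ref{ray}) this is
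$$(n-N\lambda)(P-w\eps)=\lambda\,(q\cR-n\cA)+\cQ .$$
We have obtained (\ref{family}) with
$$\mu=\frac{\lambda}{(n-N\lambda)(1+q)},\qquad\chi=2q\mu .$$
For $0<\lambda<n/N$ we have $\mu>0$, and $J^{1+w}=(1-N\lambda/n)\eps$ is positive on the
background. Thus every flat RW solution of (\ref{action}) obeys $\Lambda=\beta\ddot a/a$, and
the perturbations of the accelerating solution are well posed. This supplies a Lagrangian of
the kind found lacking in \cite{PKS}. By Results 1 and 2 the accelerating solution is neither
causal nor uniformly stable in this model, and by Result 1 no other extension can make it
causal.

\section{Neoclassical Tests (Proper Distance $d(z)$)}
We return to a general law with a causal extension. The subscript $0$ now denotes the present
epoch, and we assume $q_0<0$. The inequality $0\le c^2\le1$ can be integrated in the way that
is customary for energy conditions (Catto\"en and Visser \cite{CV}). With $x=\ln(1+z)$,
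Eq.~(\ref{fried}) gives
$$\frac{d\ln(\eps+P)}{dx}=N(1+c^2),\qquad\frac{dH^2}{dx}=\frac2n\,(\eps+P).$$
So $(\eps+P)/(\eps+P)_0$ lies between $(1+z)^N$ and $(1+z)^{2N}$, and
$(\eps+P)_0=n(1+q_0)H_0^2$. A second integration yields
\be\label{E}
E_1(z)\le\frac{H(z)}{H_0}\le E_2(z),\qquad E_j^2=1-\Omega_j+\Omega_j(1+z)^{jN},\qquad
\Omega_j=\frac{2(1+q_0)}{jN}.
\ee
For every $\gamma$, the bound $E_j$ is attained by the causal law
\be\label{extremal}
\Lambda=\frac{nN(\gamma+1-j)}{2(1+\gamma)}\,H^2+{\rm const},
\ee
which has $c^2=j-1$. The proper distance $d(z)=\int_0^zdz'/H$ therefore obeys
\be\label{d}
D_2(z)\le H_0\,d(z)\le D_1(z),
\ee
where
$$D_j(z)=\int_0^z\frac{dz'}{E_j}=\bigg[\frac{v}{\sqrt{1-\Omega_j}}\;
{}_2F_1\Big(\frac12,\frac1{jN};1+\frac1{jN};-\frac{\Omega_j\,v^{jN}}{1-\Omega_j}\Big)
\bigg]_{v=1}^{v=1+z}.$$
The accelerating power law of \cite{PKS} has $H^2/H_0^2=[(1+z)^N]^{\Omega_1}$. This is a
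strictly concave function of $(1+z)^N$ with tangent $E_1^2$. Its distance thus exceeds the
causal maximum at every $z>0$.

\section{Luminosity and Angular Diameter Distances}
The angular diameter distance is $d_A=d/(1+z)$. The light of a source spreads over an
$n$-sphere of radius $d$, and its flux is further reduced by $(1+z)^2$. If $d_L$ is defined
so that the flux falls as $d_L^{-n}$, as it does in static space, then $d_L=(1+z)^{2/n}d$.
The relation $d_L=(1+z)d$ used in \cite{PKS} is the case $n=2$. From (\ref{d}),
\be\label{dL}
D_2(z)\le(1+z)\,H_0d_A=(1+z)^{-2/n}H_0d_L\le D_1(z).
\ee

\section{Look Back Time}
Inserting (\ref{E}) in $t_0-t=\int_0^zdz'/[(1+z')H]$ gives
\be\label{look}
T_2(0)-T_2(z)\le H_0(t_0-t)\le T_1(0)-T_1(z),
\ee
where
$$T_j(z)=\frac{2}{jN\sqrt{1-\Omega_j}}\;
{\rm arsinh}\sqrt{\frac{1-\Omega_j}{\Omega_j(1+z)^{jN}}}\;.$$
If the law holds at all redshifts, the age satisfies $T_2(0)\le H_0t_0\le T_1(0)$.

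The deceleration parameter is $q=-1+(\eps+P)/(nH^2)$, so it obeys
$$\frac{dq}{dx}=(1+q)\big[N(1+c^2)-2(1+q)\big].$$
The right side is positive for $-1<q\le0$, and it increases with $c^2$. Comparison with the
cases $c^2=0$ and $c^2=1$ shows that $q$ vanishes at exactly one redshift $z_t$, with
\be\label{zt}
z_2\le z_t\le z_1,\qquad(1+z_j)^{jN}=\frac{jN-2-2q_0}{(jN-2)(1+q_0)} .
\ee

\begin{result}
Let a law $\Lambda=F(H,\dot H)$ satisfy (\ref{hyp}) and have a causal extension at all
redshifts, with $q_0<0$. Then the universe has passed exactly once from deceleration to
acceleration, and the bounds (\ref{E}), (\ref{d}), (\ref{dL}), (\ref{look}) and (\ref{zt})
hold. For every $n$ and $\gamma$, each bound is attained by one of the laws (\ref{extremal}).
\end{result}

The function $E_1$ is the expansion rate of dust with a constant $\Lambda$. At given $H_0$
and $q_0$, therefore, no causal decay law gives larger distances or a greater age than that
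model. For $n=2$ and $q_0=-0.55$ the bounds are approximately $0.58\le H_0t_0\le0.96$ and
$0.19\le z_t\le0.67$. The power law with the same $q_0$ has $H_0t_0\approx2.2$ and no
transition.

\section{Conclusions}
In any dimension, causality removes the freedom in extending a law $\Lambda=F(H,\dot H)$ to
linear perturbations, and it limits the decay rate to $-\dot\Lambda\le(n+1)Hp$. The law
$\Lambda=\beta\ddot a/a$ is causal only in the decelerating range (\ref{window}). Its
accelerating solutions can be made well posed, and can then be uniformly stable or derived
from an action, but they cannot be made causal. The classical tests obey sharp bounds, which
show that a causal decay law cannot lengthen the age of the universe at given $H_0$ and $q_0$.

These statements concern linear perturbations of a flat universe with one fluid and no further
fields, with the equations taken as exact on all scales. They do not exclude the use of an
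acausal extension as an approximation above some cutoff length. Nor do they apply when
$\Lambda$ is the potential of a scalar field, or when it is fixed by a clock carried by the
matter, as in the geodesic model of \cite{WDW}. Laws containing $\ddot H$ and mixtures of
several fluids are also not covered. Within flat Einstein cosmology, a causal model that
violates (\ref{bound}) needs some such additional ingredient.

\end{document}
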